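\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\title{Absence of magnetic tunneling at large separation for non-radial wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two inversion-related copies of a bounded, compactly supported well in a constant magnetic field in the plane, and move them apart at fixed field and coupling. Whenever the single-well ground state is simple, we prove a dichotomy: either the eigenvalue splitting is asymptotic to a Gaussian times a power, or the two lowest eigenvalues coincide exactly at arbitrarily large displacements. Radial wells always fall under the first alternative. We show that every other well falls under the second, for almost every field strength and coupling in a region that includes the weak-field regime. Thus non-vanishing of tunneling at all large displacements characterizes radial symmetry. The proof expresses the splitting as the Wigner function of a single holomorphic function, and uses a rigidity theorem for Toeplitz operators on the Fock space.
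\end{abstract}

\section{Introduction}

A particle placed in one of two identical wells oscillates between them, with a period inversely proportional to the gap between the two lowest eigenvalues. Without a magnetic field this gap never closes, because the ground state is positive. Its semiclassical size was determined by Simon \cite{Sim84} and by Helffer and Sj\"ostrand \cite{HS84}.

In a magnetic field the contributions to tunneling carry phases and may cancel. Helffer and Sj\"ostrand \cite{HS87} exhibited this for weak fields and two minimal geodesics enclosing a flux. For two radial, compactly supported wells in a strong constant field, the gap remains open. Fefferman, Shapiro and Weinstein \cite{FSW22} proved a lower bound, and Helffer--Kachmar \cite{HK24} and Morin \cite{Mor24} obtained asymptotics.

Without radial symmetry the gap can close. Fefferman, Shapiro and Weinstein \cite{FSW25a,FSW25b} constructed wells, depending on the coupling $\lambda$, for which the double-well ground state is exactly degenerate. Buck, Fefferman, G\'omez-Serrano, Hayat, Shapiro and Weinstein \cite{BFGHSW26} then found one fixed well with degeneracies at infinitely many couplings. They also announced that the hopping coefficient of their example oscillates as the separation grows. In both constructions a radial core is surrounded by small satellites, designed so that a few contributions dominate and interfere.

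In the opposite direction, there are lower bounds for general wells when the relative field strength is small. They hold outside a set of couplings of density zero \cite{FSW25c}, or, as shown by Fefferman, Kwon, Shapiro and Weinstein \cite{FKSW26}, outside a set of separations of density zero. These results do not say for which wells exceptional values actually occur. For instance, they do not decide whether an elliptical or square well behaves like a radial one or like the counterexamples.

The present paper answers this question in the large-separation regime of \cite{FKSW26}. No special design is needed: for almost all parameters in a natural region, \emph{every} non-radial well exhibits exact absence of tunneling at arbitrarily large displacements.

\subsection{Framework and main results}

We identify $\RR^2$ with $\CC$, write $D(u,R)$ for the open disc with center $u$ and radius $R$, and integrate with respect to area. Let $v\in L^\infty(\RR^2)$ be nonpositive, not almost everywhere zero, and compactly supported in $D(0,a)$. For a field strength $B>0$, a coupling $\lambda>0$ and a displacement $w\in\CC$, put
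\begin{align*}
H_0&=\big(-i\nabla-\tfrac B2x^\perp\big)^2,\qquad h=H_0+\lambda^2v,\\
H_w&=H_0+\lambda^2v(x+w/2)+\lambda^2v(-x+w/2),
\end{align*}
where $x^\perp=(-x_2,x_1)$. This is the inversion-symmetric double well of \cite{BFGHSW26}, with $B=b\lambda$ and $w=2d$. For even $v$ it is also the double well of \cite{FKSW26}.

The operator $H_w$ commutes with $(\Pi\psi)(x)=\psi(-x)$. Let $E_+(w)$ and $E_-(w)$ be its lowest eigenvalues on even and on odd functions. The signed splitting is
\[
S(w)=E_-(w)-E_+(w).
\]
The lowest eigenvalue $e_0$ of $h$ lies below $B$. Suppose that it is simple, with normalized eigenfunction $\varphi$. Then, for large $|w|$, the $E_\pm(w)$ are the two lowest eigenvalues of $H_w$, so their splitting is $|S(w)|$. Set
\[
\beta=\frac B2,\qquad \nu=\frac{B-e_0}{2B}>0,\qquad W=-v\ge0.
\]
With the magnetic translations $(R^u\psi)(x)=e^{\beta(x\bar u-\bar xu)/2}\psi(x-u)$ of \cite{Zak64}, the hopping coefficient is the real number
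\[
\rho(w)=\langle\varphi_L,(H_w-e_0)\Pi\varphi_L\rangle,\qquad\varphi_L=R^{-w/2}\varphi.
\]
Inner products are linear in the second argument. We attach to the single well its \emph{far-field function}
\begin{equation}\label{eq:F}
F(z)=\int\Big(1-\frac yz\Big)^{-\nu}e^{\beta z\bar y}\,d\omega(y),\qquad d\omega(y)=\lambda^2W(y)\varphi(y)e^{-\beta|y|^2/2}\,dy.
\end{equation}
With the principal branch of the power, $F$ is holomorphic in $|z|>a$. Finally, put $\Lambda(w)=|w|\log|w|$. Our first result holds at every field strength.

\begin{thm}\label{thm:dichotomy}
Let $B,\lambda>0$ be such that $e_0$ is simple. Then $F\not\equiv0$, and the following hold.
\begin{enumerate}
\item[(i)] If $F$ has finitely many zeros in $|z|\ge2a$, there are $m\in\mathbb Z$, $c\in\CC$ and $C>0$ such that, as $|w|\to\infty$,
\[
S(w)=C\,|w|^{2m-2\nu}e^{-\frac B4|w-2c|^2}\Big(1+O\Big(\frac{\log|w|}{|w|}\Big)\Big).
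\]
The same formula holds for $-2\rho(w)$.
\item[(ii)] If $F$ has infinitely many zeros in $|z|\ge2a$, there is $C_0$ such that, for every sufficiently large zero $u$ of $F$, each of $S$ and $\rho$ takes both signs in $D(u,C_0\sqrt{\Lambda(u)})$. Conversely, every sufficiently large zero $w$ of $S$ or $\rho$ lies within $C_0\sqrt{\Lambda(w)}$ of a zero of $F$.
\end{enumerate}
\end{thm}

The second result says which alternative occurs. For every $\lambda_0$ there is $B_0>0$ such that $e_0$ is simple on the rectangle $0<B<B_0$, $0<\lambda\le\lambda_0$; see Lemma \ref{lem:weak}. Let $\Sigma$ be the connected component of the open set
\[
\{(B,\lambda)\in(0,\infty)^2:\ e_0\text{ is simple}\}
\]
that contains these rectangles. We call $v$ \emph{radial} if it agrees almost everywhere with a function of $|x-c|$ for some $c\in\CC$.

\begin{thm}\label{thm:radial}
If $v$ is radial, alternative (i) holds whenever $e_0$ is simple.

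If $v$ is not radial, alternative (ii) holds for all $(B,\lambda)\in\Sigma\setminus N$, where $N$ is a countable union of proper real-analytic subsets of $\Sigma$, and so has measure zero. For each such $(B,\lambda)$ there are displacements $w_j$, $|w_j|\to\infty$, at which the ground state of $H_{w_j}$ is exactly twofold degenerate. Moreover, even and odd ground states both occur at arbitrarily large displacements, and the zero set of $\rho$ is unbounded.
\end{thm}

By definition, $\Sigma$ contains the regime of \cite{FKSW26}, with $\lambda$ fixed and $b$ small. If $v$ is smooth with a unique nondegenerate minimum, $\Sigma$ also contains $(b\lambda,\lambda)$ for every $b>0$ and all large $\lambda$. Indeed, the harmonic approximation \cite{Mat95}, which is uniform for bounded $b$, gives simplicity on a set $\{0<b\le b_0,\ \lambda\ge\lambda_1\}$, and this connected set meets the rectangles above. Since $N$ is a countable union of points and analytic arcs, for all but countably many $b$ the ray $B=b\lambda$ meets $N$ in a countable set.

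We note the limits of these statements. The direction of $w_j$ is not prescribed, so we do not assert crossings along a given ray. We do not decide which alternative holds on $N$, or on components of the simplicity set other than $\Sigma$. The inversion symmetry of the double well is used throughout.

\subsection{The splitting as a Wigner function}

As in \cite{FSW25b,FKSW26}, we start by writing $\rho$ as an integral of the Landau resolvent kernel over the support of $v$. The new observation is that this integral can be expressed through $F$ alone. Put
\[
\cF(z)=z^{-\nu}F(z),\qquad\gamma=\frac{\Gamma(\nu)}{4\pi\beta^\nu},
\]
with any branch of $z^{-\nu}$ on $D(w,|w|/2)$. We prove that, for some $c_1>0$,
\begin{equation}\label{eq:wigner}
\tfrac12e^{\beta|w|^2/2}S(w)=\frac{\gamma\beta}\pi\int_{|s|<|w|/2}\cF(w+s)\overline{\cF(w-s)}\,e^{-\beta|s|^2}\,ds+O(e^{-c_1|w|^2}).
\end{equation}
The integral is a truncated Wigner function in the Bargmann representation. Hudson \cite{Hud74} proved that only Gaussians have nonnegative Wigner functions, by smoothing the Wigner function into the squared modulus of an entire function. Abreu, Chabaud, Dias and Prata \cite{ACDP25} used the same smoothing to treat Wigner functions with bounded nodal set. Theorem \ref{thm:dichotomy} rests on a local, quantitative form of this argument.

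For Theorem \ref{thm:radial}, we continue the ground state analytically to zero coupling. There, as is familiar near a Landau level \cite{RW02}, it is governed by a Toeplitz operator with symbol $W$. Alternative (i) then says that the top eigenfunction is a polynomial times an exponential, and we show that this can persist as $B$ varies only if $W$ is radial. Related inverse problems, for indicator symbols and a single value of $B$, were studied by Abreu--D\"orfler \cite{AD12} and Ramos \cite{Ram26}. Here the symbol and the polynomial are arbitrary, and the rigidity comes from varying $B$.

\subsection*{Outline}

Section \ref{sec:dichotomy} proves Theorem \ref{thm:dichotomy} through the sharper local Theorem \ref{thm:local}. Section \ref{sec:radial} reduces Theorem \ref{thm:radial} to the rigidity statement, Proposition \ref{prop:rigid}, and then proves it. Appendix \ref{app} contains two facts about the resolvent kernel that are used in Section \ref{sec:radial}.

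\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}

In this section $v,B,\lambda$ are fixed, $e_0$ is simple, and constants may depend on these data. The letter $q$ denotes either of the two real functions
\[
\tfrac12e^{\beta|w|^2/2}S(w),\qquad-e^{\beta|w|^2/2}\rho(w).
\]

\begin{thm}\label{thm:local}
There is $C_0$ such that the following hold for all sufficiently large $|w|$.
\begin{enumerate}
\item[(a)] If $F(w)=0$, then $q$ takes both signs in $D(w,C_0\sqrt{\Lambda(w)})$.
\item[(b)] Suppose that $C_0\sqrt{\Lambda(w)}\le R\le|w|/2$ and that $F$ has no zero in $D(w,R)$. Then there is a unique $z$ with $|z-w|\le R/4$ and $\cF'(z)/\cF(z)=\beta(\bar w-\bar z)$. Moreover $q(w)>0$, and
\[
q(w)=\gamma\,|\cF(z)|^2e^{\beta|z-w|^2}\big(1+O(\Lambda(w)/R^2)\big).
\]
\end{enumerate}
\end{thm}

For $E<B$ and $\nu=(B-E)/(2B)$, the resolvent $G_E=(H_0-E)^{-1}$ has the kernel \cite[Lemma 5.1]{KP04}
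\begin{equation}\label{eq:G}
G_E(x,y)=\frac1{4\pi}k_\nu(\beta|x-y|^2)\,e^{\beta x\bar y-\beta(|x|^2+|y|^2)/2},\qquad k_\nu(s)=\int_0^\infty e^{-st}t^{\nu-1}(1+t)^{-\nu}\,dt.
\end{equation}
We put $f=\lambda^2W\varphi$, so that $\varphi=G_{e_0}f$.

\subsection{The far-field function}

\begin{lem}\label{lem:F}
We have $F\not\equiv0$, and $|F(z)|\le Ce^{\beta a|z|}$ for $|z|\ge2a$. For large $|u|$,
\begin{equation}\label{eq:lower}
\max_{|z-u|\le1}|\cF(z)|\ge e^{-C_1\Lambda(u)}.
\end{equation}
The function $F$ has finitely many zeros in $|z|\ge2a$ if and only if $e^{-\beta\bar cz}F(z)$ is meromorphic at infinity for some $c\in\CC$.
\end{lem}

\begin{proof}
The upper bound is immediate from \eqref{eq:F}. Let $|z|>a>|y|$ and $\theta=1-y/z$, so that $\Re\theta>0$. Rotating the contour in \eqref{eq:G} to $t=\sigma/\theta$, $\sigma>0$, gives
\[
k_\nu(\beta|z-y|^2)=\int_0^\infty e^{-\beta\sigma(|z|^2-z\bar y)}\sigma^{\nu-1}(1+\sigma-y/z)^{-\nu}\,d\sigma.
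\]
Therefore
\[
\varphi(z)=\frac{e^{-\beta|z|^2/2}}{4\pi}\int_0^\infty e^{-\beta\sigma|z|^2}\sigma^{\nu-1}(1+\sigma)^{-\nu}F\big((1+\sigma)z\big)\,d\sigma\qquad(|z|>a).
\]
If $F\equiv0$, then $\varphi$ vanishes outside a disc. This contradicts unique continuation, since locally $|\Delta\varphi|\le C(|\nabla\varphi|+|\varphi|)$.

Choose a circle $|z|=r_0>2a$ on which $F\ne0$. Near it, a Laurent expansion of the logarithm gives $F=z^ke^{g_++g_-}$. Here $k\in\mathbb Z$, $g_+$ is holomorphic inside the circle, and $g_-$ is holomorphic outside and vanishes at infinity. Hence $\Phi=z^{-k}e^{-g_-}F$ extends to an entire function of exponential type, equal to $e^{g_+}$ inside the circle. In particular $\Phi(0)\neq0$.

Let $M(r)$ be the maximum of $|\Phi|$ on $|z-u|\le r$. The three circles theorem gives
\[
|\Phi(0)|\le M(|u|)\le M(1)^\vartheta M(e|u|)^{1-\vartheta},\qquad\vartheta=(1+\log|u|)^{-1}.
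\]
Since $M(e|u|)\le e^{C|u|}$, this proves \eqref{eq:lower}. If $F$ has finitely many zeros in $|z|\ge2a$, Hadamard's theorem shows that $\Phi$ is a polynomial times an exponential. This gives one direction of the last assertion, and the other is clear.
\end{proof}

\subsection{Reduction to the hopping coefficient}

The operator $\Pi_w=R^{w/2}\Pi R^{-w/2}=R^w\Pi$ is a self-adjoint unitary commuting with $H_0$. By \eqref{eq:G}, the kernel of $G_E\Pi_w$ is
\begin{equation}\label{eq:GPi}
\frac1{4\pi}e^{-\beta(|w|^2+|x|^2+|y|^2)/2}\,e^{\beta(w\bar y+x\bar w-x\bar y)}\,k_\nu(\beta|w-x-y|^2).
\end{equation}
Since $(H_w-e_0)\Pi\varphi_L=\lambda^2v(\cdot+w/2)\Pi\varphi_L$, we have
\begin{equation}\label{eq:rho}
\rho(w)=-\langle f,G_{e_0}\Pi_wf\rangle.
\end{equation}

\begin{lem}\label{lem:reduction}
For large $|w|$, the $E_\pm(w)$ are simple within their parity classes, are the two lowest eigenvalues of $H_w$, and depend continuously on $w$. Moreover,
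\[
E_\pm(w)=e_0\pm\rho(w)+O(e^{-\beta|w|^2+C|w|}).
\]
\end{lem}

\begin{proof}
Put
\[
K(E)=W^{1/2}G_EW^{1/2},\qquad J_w(E)=W^{1/2}G_E\Pi_wW^{1/2}.
\]
Let $M_\pm$ be the restriction of $\sqrt2\,W^{1/2}R^{w/2}$ to functions of parity $\pm$. On such functions $H_w=H_0-\lambda^2M_\pm^*M_\pm$, and $M_\pm G_EM_\pm^*=K\pm J_w$. By the Birman--Schwinger principle, the number of eigenvalues of parity $\pm$ below $E<B$ equals the number of eigenvalues of $K(E)\pm J_w(E)$ above $\lambda^{-2}$. Likewise, the multiplicity of $E$ equals that of $\lambda^{-2}$.

The top eigenvalue $\kappa(E)$ of $K(E)$ is simple near $e_0$, with $\kappa(e_0)=\lambda^{-2}$. Choose its normalized eigenvector $\xi_E$ analytically, with $W^{1/2}\xi_{e_0}=f/n$ for some $n>0$. Then
\[
\kappa'(e_0)=n^{-2}\|G_{e_0}f\|^2=n^{-2}.
\]
Fix a small closed interval $I$ about $e_0$ on which $\kappa'>0$ and the other eigenvalues of $K$ stay a fixed distance below $\lambda^{-2}$. By \eqref{eq:GPi},
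\[
\|J_w(E)\|+\|\partial_EJ_w(E)\|\le\epsilon:=Ce^{-\beta|w|^2/2+C|w|}\qquad(E\in I).
\]
For large $|w|$, the top eigenvalue of $K\pm J_w$ is therefore simple, has positive $E$-derivative, and equals
\[
\kappa(E)\pm\langle\xi_E,J_w(E)\xi_E\rangle+O(\epsilon^2).
\]
All other eigenvalues are less than $\lambda^{-2}$. So each parity class has exactly one eigenvalue below $\max I$. It is continuous in $w$, since $J_w$ is, and it equals $e_0+O(\epsilon)$. Expanding at $e_0$ yields
\[
n^{-2}(E_\pm-e_0)\pm n^{-2}\langle f,G_{e_0}\Pi_wf\rangle=O(\epsilon^2).
\]
Now use \eqref{eq:rho}.
\end{proof}

\subsection{Two Gaussian identities}

For $t>0$ put $\tau=t/(1+t)$. Suppressing the dependence on $x,y\in D(0,a)$, define
\begin{align*}
\cL_t(w)&=\exp\big(\beta[w\bar y+x\bar w-x\bar y-t|w-x-y|^2]\big),\\
\cK_\tau(u,u^*)&=\exp\big(\beta[u\bar y+xu^*-\tau(u-y)(u^*-\bar x)]\big),
\end{align*}
where $u$ and $u^*$ are independent complex variables. Set
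\begin{align*}
q_0(w)&=\frac1{4\pi}\int_0^1t^{\nu-1}(1+t)^{-\nu}\iint\cL_t(w)\,\overline{d\omega(x)}\,d\omega(y)\,dt,\\
Q(u,u^*)&=\frac1{4\pi}\int_0^{1/2}\tau^{\nu-1}\iint\cK_\tau(u,u^*)\,\overline{d\omega(x)}\,d\omega(y)\,d\tau.
\end{align*}
By \eqref{eq:GPi} and \eqref{eq:rho}, extending the $t$-integral in $q_0$ to $(0,\infty)$ gives exactly $-e^{\beta|w|^2/2}\rho(w)$. The range $t>1$ contributes $O(e^{-\beta|w|^2+C|w|})$. With Lemma \ref{lem:reduction} we obtain, for both choices of $q$,
\begin{equation}\label{eq:qq0}
q(w)=q_0(w)+O(e^{-c_1|w|^2})\qquad(|w|\to\infty).
\end{equation}
Since $\tau\le1/2$ and $\Re[(z+s)(\bar z-\bar s)]=|z|^2-|s|^2$, we also have, for all $w,z,s\in\CC$,
\begin{equation}\label{eq:crude}
|q_0(w)|\le Ce^{C|w|},\qquad|Q(z+s,\bar z-\bar s)|\le Ce^{C|z|+C|s|+\beta|s|^2/2}.
\end{equation}

\begin{lem}\label{lem:gauss}
For all $u,w,z\in\CC$,
\begin{align}
Q(u,\bar u)&=\frac\beta\pi\int e^{-\beta|p-u|^2}q_0(p)\,dp,\label{eq:forward}\\
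q_0(w)&=\frac\beta\pi\int e^{-\beta(s+z-w)(\bar s-\bar z+\bar w)}\,Q(z+s,\bar z-\bar s)\,ds.\label{eq:backward}
\end{align}
For large $|w|$, uniformly in $u,u'\in D(w,|w|/2)$,
\begin{equation}\label{eq:factor}
Q(u,\overline{u'})=\gamma\,\cF(u)\overline{\cF(u')}+O(e^{-c_1|w|^2}).
\end{equation}
\end{lem}

\begin{proof}
We use the formula
\begin{equation}\label{eq:gaussian}
\frac\beta\pi\int e^{\beta(-A|s|^2+Ps+P'\bar s)}\,ds=A^{-1}e^{\beta PP'/A}\qquad(A>0,\ P,P'\in\CC).
\end{equation}
Put $n=x+y$. The function $e^{-\beta|p-u|^2}\cL_t(p)$ has this form in $p$, with
\[
A=1+t,\qquad P=\bar u-\bar x+(1+t)\bar n,\qquad P'=u-y+(1+t)n,
\]
and with the constant term $-\beta(|u|^2+x\bar y+t|n|^2)$ in the exponent. Since
\[
PP'/A=(u+x)(\bar u+\bar y)-\tau(u-y)(\bar u-\bar x)+t|n|^2,
\]
we find
\begin{equation}\label{eq:G1}
\frac\beta\pi\int e^{-\beta|p-u|^2}\cL_t(p)\,dp=(1-\tau)\,\cK_\tau(u,\bar u).
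\end{equation}

Next put $p=z+s$ and $p^*=\bar z-\bar s$. The weight in \eqref{eq:backward} is $e^{\beta(p-w)(p^*-\bar w)}$. The exponent of its product with $\cK_\tau(p,p^*)$ is $\beta$ times
\[
(1-\tau)pp^*-(\bar w-\bar y-\tau\bar x)p-(w-x-\tau y)p^*+|w|^2-\tau y\bar x.
\]
By \eqref{eq:gaussian}, $\frac\beta\pi\int e^{\beta(1-\tau)(p-p_0)(p^*-p_0^*)}\,ds=(1-\tau)^{-1}$ for all $p_0,p_0^*\in\CC$. Completing the square leaves $\beta$ times
\[
|w|^2-\tau y\bar x-\frac{(w-x-\tau y)(\bar w-\bar y-\tau\bar x)}{1-\tau}=w\bar y+x\bar w-x\bar y-t|w-n|^2.
\]
Thus
\begin{equation}\label{eq:G2}
\frac\beta\pi\int e^{\beta(p-w)(p^*-\bar w)}\cK_\tau(p,p^*)\,ds=(1-\tau)^{-1}\cL_t(w).
\end{equation}
We have $(1-\tau)t^{\nu-1}(1+t)^{-\nu}dt=\tau^{\nu-1}d\tau$. Integrating \eqref{eq:G1} and \eqref{eq:G2} over $\tau\le1/2$ and over $x,y$ gives \eqref{eq:forward} and \eqref{eq:backward}. All the integrals converge absolutely.

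Finally, for $u,u'\in D(w,|w|/2)$ we have $|\arg(u\overline{u'})|\le\pi/3$. Hence $\sigma=\beta(u-y)(\overline{u'}-\bar x)$ satisfies $\Re\sigma\ge\beta|w|^2/8-C|w|$, and
\[
\int_0^{1/2}\tau^{\nu-1}e^{-\tau\sigma}\,d\tau=\Gamma(\nu)\sigma^{-\nu}+O(e^{-\Re\sigma/2}).
\]
The main term factorizes:
\[
\sigma^{-\nu}=\beta^{-\nu}\,u^{-\nu}(1-y/u)^{-\nu}\,\overline{(u')^{-\nu}(1-x/u')^{-\nu}}.
\]
Integrating against $e^{\beta u\bar y+\beta x\overline{u'}}\,\overline{d\omega(x)}\,d\omega(y)$ gives \eqref{eq:factor}, after decreasing $c_1$ if necessary.
\end{proof}

Formula \eqref{eq:wigner} follows from \eqref{eq:qq0} and \eqref{eq:backward} with $z=w$. One uses \eqref{eq:factor} for $|s|<|w|/2$ and \eqref{eq:crude} elsewhere.

\subsection{Sign changes near a zero}

\begin{proof}[Proof of Theorem \ref{thm:local}(a)]
Suppose that $F(w)=0$. Put $R=C_0\sqrt{\Lambda(w)}$, $D=D(w,R)$ and $\eta=e^{-\beta R^2/2}$, and let $|u-w|\le1$. By \eqref{eq:crude}, the part of the integral \eqref{eq:forward} outside $D$ is $O(e^{C|w|-3\beta R^2/4})=O(\eta)$. Hence \eqref{eq:qq0} and \eqref{eq:factor} give
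\begin{equation}\label{eq:husimi}
\frac\beta\pi\int_De^{-\beta|p-u|^2}q(p)\,dp=\gamma|\cF(u)|^2+O(\eta).
\end{equation}
Assume that $q\ge0$ on $D$, or that $q\le0$ on $D$. Taking $u=w$ in \eqref{eq:husimi}, we get
\[
\int_De^{-\beta|p-w|^2}|q(p)|\,dp=O(\eta).
\]
For $p\in D$ and $|u-w|\le1$ we have $e^{-\beta|p-u|^2}\le e^{2\beta R}e^{-\beta|p-w|^2}$. A second use of \eqref{eq:husimi} therefore gives
\[
\max_{|u-w|\le1}|\cF(u)|^2\le Ce^{2\beta R-\beta C_0^2\Lambda(w)/2}.
\]
If $\beta C_0^2>4C_1$, this contradicts \eqref{eq:lower} for large $|w|$.
\end{proof}

\subsection{Asymptotics away from the zeros}

\begin{proof}[Proof of Theorem \ref{thm:local}(b)]
Write $\Lambda=\Lambda(w)$ and $\delta=\Lambda/R^2\le C_0^{-2}$. The constants $C$ below do not depend on $C_0$. Let $\ell$ be a logarithm of $\cF$ on $D(w,R)$. By Lemma \ref{lem:F}, $\Re\ell\le C\Lambda$ on this disc, and $\Re\ell\ge-C_1\Lambda$ at some point within distance $1$ of $w$. Harnack's inequality gives $|\Re\ell|\le C\Lambda$ on $D(w,3R/4)$. Consequently,
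\[
|\ell'|\le C\delta R,\qquad|\ell''|\le C\delta\qquad\text{on }D(w,R/2).
\]
For large $C_0$, the map $z\mapsto w-\overline{\ell'(z)}/\beta$ is a contraction of the closed disc $|z-w|\le R/4$. Let $z$ be its fixed point, and use this $z$ in \eqref{eq:backward}. The weight there has modulus $e^{-\beta|s|^2+\beta|z-w|^2}$.

For $|s|\le R/4$ we apply \eqref{eq:factor}. Because $\ell'(z)=\beta(\bar w-\bar z)$, the terms linear in $s$ and $\bar s$ cancel in the Taylor expansion
\[
\ell(z+s)+\overline{\ell(z-s)}-\beta(s+z-w)(\bar s-\bar z+\bar w)=2\Re\ell(z)+\beta|z-w|^2-\beta|s|^2+O(\delta|s|^2).
\]
For $|s|>R/4$ we apply \eqref{eq:crude}. Together with \eqref{eq:qq0}, this yields
\[
e^{-\beta|z-w|^2}q(w)=\gamma|\cF(z)|^2\big(1+O(\delta)\big)+O\big(e^{C|w|-\beta R^2/64}\big)+O(e^{-c_1|w|^2}).
\]
Since $|\cF(z)|^2\ge e^{-C\Lambda}$ and $R^2\ge C_0^2\Lambda$, the last two terms are $O(\delta|\cF(z)|^2)$ when $C_0$ and $|w|$ are large. Increasing $C_0$ once more makes the relative error less than $1/2$, so $q(w)>0$.
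\end{proof}

Theorem \ref{thm:dichotomy}(ii) follows from part (a), and from part (b) with $R=C_0\sqrt{\Lambda(w)}$. In case (i), Lemma \ref{lem:F} gives
\[
F(z)=A\,z^me^{\beta\bar cz}\big(1+O(1/z)\big),\qquad\cF'/\cF=\beta\bar c+O(1/z),
\]
with $A\ne0$. Apply part (b) with $R=|w|/2$. Then $z=w-c+O(1/|w|)$, and we obtain the stated formula with $C=2\gamma|A|^2e^{\beta|c|^2}$. This proves Theorem \ref{thm:dichotomy}.

\section{Proof of Theorem \ref{thm:radial}}\label{sec:radial}

Suppose first that $v$ is radial about $0$ and that $e_0$ is simple. Then $\varphi(e^{i\theta}y)=e^{im\theta}\varphi(y)$ for some $m\in\mathbb Z$. By \eqref{eq:F}, $F$ has the same covariance, so $F(z)=Az^m$ and alternative (i) holds. Moving the center of the well to $c$ only replaces $w$ by $w-2c$ in $H_w$. Thus $S$ is positive for large $|w|$ for every radial well, which excludes (ii).

The converse depends on the following operator on $L^2(D(0,a))$. Let $A(\beta,\nu)$ have the kernel
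\[
W(x)^{1/2}\,\nu k_\nu(\beta|x-y|^2)\,e^{\beta x\bar y-\beta(|x|^2+|y|^2)/2}\,W(y)^{1/2}.
\]
For $\beta,\nu>0$ this is $4\pi\nu K(E)$ with $E=B(1-2\nu)$. By Lemma \ref{lem:kernel}, $A$ is a holomorphic Hilbert--Schmidt family for $\Re\beta>0$, $\Re\nu>-1$, and $\nu k_\nu=1$ at $\nu=0$. It is self-adjoint for real parameters.

The family $A(\beta,0)$ is entire in $\beta$, and $A(0,0)$ has rank one, with eigenvalue $\int W>0$. Hence, on a disc $|\beta|<\beta_0$, $A(\beta,0)$ has a simple dominant eigenvalue $\alpha(\beta)$ with a holomorphic eigenvector $\xi_\beta$. Put
\[
F_\beta(z)=\int e^{\beta z\bar y-\beta|y|^2/2}W(y)^{1/2}\xi_\beta(y)\,dy.
\]
Then $\alpha\xi_\beta=W^{1/2}e^{-\beta|x|^2/2}F_\beta$. So $F_\beta\not\equiv0$, $F_0$ is constant, and $F_\beta$ solves the Toeplitz eigenvalue equation
\begin{equation}\label{eq:toeplitz}
\alpha(\beta)F_\beta(z)=\int e^{\beta z\bar y-\beta|y|^2}W(y)F_\beta(y)\,dy.
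\end{equation}

\begin{prop}\label{prop:rigid}
Suppose that, for some $m\ge0$ and uncountably many $\beta\in(0,\beta_0)$, we have $F_\beta(z)=p_\beta(z)e^{\beta\bar c_\beta z}$, where $c_\beta\in\CC$ and $p_\beta$ is a polynomial of degree at most $m$. Then $W$ is radial.
\end{prop}

We use these standard facts about complex analytic sets; see \cite{Chi89}.
\begin{enumerate}
\item[(A1)] The common zero set of any family of holomorphic functions is analytic. An analytic set has countably many irreducible components, and a proper analytic subset of an irreducible set is nowhere dense in it.
\item[(A2)] (Remmert) If a holomorphic map is proper on an analytic set, the image of that set is analytic. The image of an irreducible set is irreducible.
\item[(A3)] An analytic curve in $\CC^2$ on which the first projection is proper is the zero set of a monic polynomial in the second variable with entire coefficients.
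\end{enumerate}

\subsection{Continuation to zero coupling}

We deduce Theorem \ref{thm:radial} from Proposition \ref{prop:rigid}. For fixed $\beta$, the top eigenvalue of $K$ decreases strictly and continuously from $\infty$ to $0$ as $\nu$ runs over $(0,\infty)$. It equals $\lambda^{-2}$ exactly when $E=e_0$, and where it is simple it is analytic with nonzero $\nu$-derivative. Thus $(B,\lambda)\mapsto(\beta,\nu)$ maps $\Sigma$ analytically and diffeomorphically onto a connected open set $\Sigma'$. By Lemma \ref{lem:weak}, $\Sigma'$ contains all $(\beta,\nu)$ with $\beta>0$ small and $0<\nu\le1$.

Fix a small $\beta_*\in(0,\beta_0)$, and let $\Omega\subset\RR^2$ be the union of $\Sigma'$ and a small disc about $(\beta_*,0)$. Then $\Omega$ is connected, and the top eigenvalue of $A$ is simple on $\Omega$. Each point of $\Omega$ has a bounded complex neighborhood $U\subset\CC^2$ on which the eigenvector $\xi$ can be chosen holomorphically. For $s=(\beta,\nu)\in U$, define $F^s$ by \eqref{eq:F} with
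\[
d\omega=W^{1/2}\xi e^{-\beta|y|^2/2}\,dy.
\]
Up to constant factors, $F^s$ is the far-field function when $s\in\Sigma'$, and is $F_\beta$ when $\nu=0$. Since $F^s\not\equiv0$ is an open condition, we may shrink the disc and $U$ so that it holds on $U$.

For $m\ge0$, let $Z_m$ be the set of $s\in\Omega$ such that $e^{-\zeta z}F^s(z)=O(|z|^m)$ at infinity for some $\zeta\in\CC$. By Lemma \ref{lem:F}, alternative (i) holds at $s\in\Sigma'$ exactly when $s\in\bigcup_mZ_m$.

\begin{lem}\label{lem:analytic}
Each $Z_m$ is a real-analytic subset of $\Omega$.
\end{lem}

\begin{proof}
By (A1), the set
\[
Y=\Big\{(s,\zeta)\in U\times\CC:\ \oint_{|z|=2a}e^{-\zeta z}F^s(z)z^{-k-1}\,dz=0\text{ for all }k>m\Big\}
\]
is analytic. On $Y$, the function $e^{-\zeta z}F^s(z)$ is meromorphic at infinity and not identically zero. Since $F^s(z)=O(e^{|\beta|a|z|})$, this forces $|\zeta|\le|\beta|a$. So the projection $Y\to U$ is proper, and its image is analytic by (A2). The real points of the image form $Z_m\cap U$.
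\end{proof}

As $\Omega$ is connected, each $Z_m$ either equals $\Omega$ or has measure zero. Suppose that $Z_m=\Omega$ for some $m$. Then $(\beta,0)\in Z_m$ for all real $\beta$ near $\beta_*$. By Liouville's theorem the entire functions $F_\beta$ satisfy the hypothesis of Proposition \ref{prop:rigid}, so $v$ is radial.

For non-radial $v$ we may therefore take $N$ to be the preimage in $\Sigma$ of $\bigcup_mZ_m$. The remaining assertions of Theorem \ref{thm:radial} follow from Theorem \ref{thm:dichotomy}(ii), Lemma \ref{lem:reduction} and the intermediate value theorem. It remains to prove Proposition \ref{prop:rigid}.

\subsection{The center does not depend on the field}

\begin{lem}\label{lem:center}
Under the hypothesis of Proposition \ref{prop:rigid}, $c_\beta$ takes a single value $c$ for uncountably many $\beta$.
\end{lem}

\begin{proof}
For $(\beta,\eta)\in\CC^2$ and a polynomial $p$ of degree at most $m$, put
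\[
I_k(\beta,\eta,p)=\int W(y)p(y)e^{\beta\eta y-\beta|y|^2}(\bar y-\eta)^k\,dy.
\]
These functions are entire in $(\beta,\eta)$ and linear in $p$, and
\begin{equation}\label{eq:generating}
e^{\eta\zeta}\sum_{k\ge0}I_k\frac{\zeta^k}{k!}=\int W(y)p(y)e^{\beta\eta y-\beta|y|^2}e^{\zeta\bar y}\,dy.
\end{equation}
Let $Y\subset\CC^2\times\mathbb P^m$ be the analytic set of $(\beta,\eta,[p])$ on which $I_k=0$ for all $k>m$. At a point $(\beta,\bar c_\beta,p_\beta)$, equation \eqref{eq:toeplitz} shows that the sum in \eqref{eq:generating} is $\alpha(\beta)p_\beta(\zeta/\beta)$. So this point lies in $Y$, and not all $I_k$ vanish there.

By (A1), some irreducible component $Y_0$ of $Y$ contains these points for uncountably many $\beta$, and the set where some $I_k\neq0$ is dense in $Y_0$. On this dense set, the left side of \eqref{eq:generating} is a nonzero polynomial times $e^{\eta\zeta}$, while the right side is $O(e^{a|\zeta|})$. Hence $|\eta|\le a$ there, and by continuity on all of $Y_0$.

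Since $\mathbb P^m$ is compact, (A2) shows that the projection of $Y_0$ to $\CC^2$ is an irreducible analytic set. It is contained in $\{|\eta|\le a\}$ and is not a point, so it is a curve, and it is proper over the $\beta$-plane. By (A3), it is the zero set of a monic polynomial in $\eta$ with entire coefficients. These coefficients are bounded, because the roots are, and are therefore constant. Thus $\eta$ takes only finitely many values on $Y_0$.
\end{proof}

A change of variables shows that \eqref{eq:toeplitz} is preserved when $W(y)$ and $F_\beta(z)$ are replaced by $W(y+c)$ and $e^{-\beta\bar cz}F_\beta(z+c)$. We make this replacement, and enlarge $a$ so that $a\ge1$ and the new $W$ is supported in $D(0,a)$. Now $F_\beta$ is a polynomial of degree at most $m$ for uncountably many $\beta$. By the identity theorem, this holds for all $|\beta|<\beta_0$. Shrinking the disc, we normalize $F_\beta(0)=1$, so that $F_0\equiv1$.

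\subsection{A recurrence for the angular modes}

For $l\ge1$ and $k\ge0$ put
\[
g_l(\beta)=\int W(y)\bar y^{\,l}e^{-\beta|y|^2}\,dy,\qquad\mu_k(\beta)=\frac1{\alpha(\beta)}\int W(y)F_\beta(y)\bar y^{\,k}e^{-\beta|y|^2}\,dy.
\]
Each $g_l$ is entire and tends to $0$ as $\beta\to+\infty$. It is the Laplace transform, in the variable $|y|^2$, of a weighted $l$-th angular Fourier coefficient of $W$. As $W$ is real, it is enough to prove that $g_l\equiv0$ for all $l\ge1$.

By \eqref{eq:toeplitz}, $F_\beta(z)=\sum_k\mu_k(\beta)(\beta z)^k/k!$. Hence $\mu_0\equiv1$ and $\mu_k\equiv0$ for $k>m$. Decreasing $m$ if necessary, we assume that $\mu_m\not\equiv0$. Since $F_0\equiv1$,
\begin{equation}\label{eq:atzero}
g_k(0)=\alpha(0)\mu_k(0)\qquad(k\ge1).
\end{equation}
Let $D_j=(-\beta)^j\partial_\beta^j/j!$, so that $D_j\beta^n=(-1)^j\binom nj\beta^n$. Insert the polynomial $F_\beta$ into the equation $\mu_{l+m}=0$ and use $y^j\bar y^{\,l+m}=|y|^{2j}\bar y^{\,l+m-j}$. This shows that the sequence $u=g=(g_l)_{l\ge1}$ satisfies
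\begin{equation}\label{eq:rec}
u_{l+m}+\sum_{j=1}^m\mu_j\,D_ju_{l+m-j}=0\qquad(l\ge1).
\end{equation}
If $m=0$ we are done, so let $m\ge1$.

Let $T$ be the shift $(Tu)_l=u_{l+1}$, and let $X$ be the linear span of $g,Tg,T^2g,\dots$. Every $u\in X$ satisfies \eqref{eq:rec}, and its entries are entire and tend to $0$ as $\beta\to+\infty$.

\begin{lem}\label{lem:finite}
The space $X$ is finite dimensional, and $TX=X$.
\end{lem}

\begin{proof}
Choose $r>0$ so small that the $\mu_j$ are holomorphic near $|\beta|\le r$, and $\mu_m$ has no zero there except possibly at $0$. We use the submultiplicative norm $\|\sum f_n\beta^n\|=\sum|f_n|r^n$. Since $\mu_m$ is a power of $\beta$ times an invertible element, we have $\|f\|\le C\|\mu_mf\|$.

Let $n_0\ge2m$. Suppose that $u\in X$ and that $u_1,\dots,u_m$ vanish to order at least $n_0$ at $\beta=0$. By \eqref{eq:rec} and induction, so do all the $u_l$. Put $x_l=\|D_mu_l\|$. For $j<m$ and $n\ge n_0$ we have $\binom nj\le\frac{2m}{n_0}\binom nm$, and so $\|D_ju_l\|\le2mx_l/n_0$. Solving \eqref{eq:rec} for the term $j=m$ gives
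\[
x_l\le\frac C{n_0}\max(x_{l+1},\dots,x_{l+m}),
\]
where $C$ is independent of $u$, $l$ and $n_0$.

The $n$-th Taylor coefficient of $g_l$ is at most $\|W\|_{L^1}a^{l+2n}/n!$ in modulus. Hence $M=\sup_la^{-l}x_l$ is finite, and $M\le Ca^mM/n_0$. Fix $n_0>Ca^m$. Then $M=0$, so each $u_l$ is a polynomial of degree less than $m$ vanishing to order $n_0$. That is, $u=0$. It follows that $\dim X\le mn_0$.

Clearly $TX\subset X$, so it remains to show that $T$ is injective on $X$. If $Tu=0$, then \eqref{eq:rec} with $l=1$ reads $\mu_mD_mu_1=0$. Thus $u_1$ is a polynomial. It tends to $0$ at $+\infty$, so $u_1=0$ and $u=0$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{prop:rigid}]
By \eqref{eq:atzero}, $g_k(0)=0$ for $k>m$. So all entries of all elements of $T^mX$ vanish at $\beta=0$. By Lemma \ref{lem:finite}, $T^mX=X$, and this space contains $g$. Hence $g_k(0)=0$ for every $k\ge1$, and \eqref{eq:atzero} gives
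\[
\mu_1(0)=\dots=\mu_m(0)=0.
\]
Suppose that all entries of all $u\in X$ vanish to order at least $n$ at $0$. The operators $D_j$ do not lower the order of vanishing, so \eqref{eq:rec} shows that $u_{l+m}$ vanishes to order at least $n+1$ for every $l\ge1$. Since $T^mX=X$, all entries of all elements of $X$ vanish to order at least $n+1$. By induction $X=\{0\}$. Thus $g=0$, and $W$ is radial.
\end{proof}

This completes the proof of Theorem \ref{thm:radial}.

\appendix

\section{The resolvent kernel at weak coupling and weak field}\label{app}

\begin{lem}\label{lem:kernel}
The family $A(\beta,\nu)$ extends holomorphically, in Hilbert--Schmidt norm, to $\Re\beta>0$, $\Re\nu>-1$. At $\nu=0$ the factor $\nu k_\nu$ equals $1$.
\end{lem}

\begin{proof}
For $\nu>0$ and $\Re s>0$,
\[
\nu k_\nu(s)=1+\nu\int_0^1t^{\nu-1}\big(e^{-st}(1+t)^{-\nu}-1\big)\,dt+\nu\int_1^\infty e^{-st}t^{\nu-1}(1+t)^{-\nu}\,dt.
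\]
The right side is holomorphic for $\Re\nu>-1$. At $s=\beta|x-y|^2$ with $x,y\in D(0,a)$, it is $O(1+|\log|x-y||)$, locally uniformly in $(\beta,\nu)$. This bound is square integrable.
\end{proof}

\begin{lem}\label{lem:weak}
For every $M>0$ there is $\beta_M>0$ such that the top eigenvalue of $A(\beta,\nu)$ is simple whenever $0<\beta<\beta_M$ and $0<\beta\nu\le M$. Consequently, for every $\lambda_0$, the eigenvalue $e_0$ is simple for all $0<\lambda\le\lambda_0$ when $B$ is sufficiently small.
\end{lem}

\begin{proof}
Suppose that simplicity fails along a sequence with $\beta_n\to0$ and $\beta_n\nu_n\to\epsilon\in[0,M]$. From \eqref{eq:G} we have $0\le-sk_\nu'(s)\le1$. Therefore, for $r>0$,
\[
|k_\nu(\beta r^2)-k_\nu(\beta)|\le2|\log r|.
\]
The substitution $t=\sigma/\beta$ also gives
\[
k_\nu(\beta r^2)=\int_0^\infty e^{-r^2\sigma}\Big(1+\frac\beta\sigma\Big)^{-\nu}\frac{d\sigma}\sigma.
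\]
If $\epsilon=0$, Fatou's lemma gives $k_{\nu_n}(\beta_n)\to\infty$, and so $k_{\nu_n}(\beta_nr^2)/k_{\nu_n}(\beta_n)\to1$. If $\epsilon>0$, then $\nu_n\to\infty$. The inequality $(1+\beta/\sigma)^{-\nu}\le\sigma/(\beta\nu)$, valid for $\nu\ge1$, allows dominated convergence:
\[
k_{\nu_n}(\beta_nr^2)\to\int_0^\infty e^{-r^2\sigma-\epsilon/\sigma}\,\frac{d\sigma}\sigma>0.
\]
The exponential factor in the kernel of $A$ tends to $1$ uniformly. In both cases, then, $A(\beta_n,\nu_n)/(\nu_nk_{\nu_n}(\beta_n))$ converges in Hilbert--Schmidt norm to a self-adjoint operator whose kernel is strictly positive on $\{W>0\}^2$. By the Perron--Frobenius theorem the top eigenvalue of the limit is simple. The same then holds for large $n$, a contradiction.

The last assertion follows from the Birman--Schwinger principle and the bound $4\beta\nu=B-e_0\le\lambda^2\|W\|_\infty$.
\end{proof}

\begin{thebibliography}{BFGHSW26}
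\bibitem[ACDP25]{ACDP25} Abreu, L. D., Chabaud, U., Dias, N. C., Prata, J. N.: Inverse problems for the zeros of the Wigner function. arXiv:2504.20324 (2025).
\bibitem[AD12]{AD12} Abreu, L. D., D\"orfler, M.: An inverse problem for localization operators. Inverse Problems \textbf{28}, 115001 (2012).
\bibitem[BFGHSW26]{BFGHSW26} Buck, K., Fefferman, C. L., G\'omez-Serrano, J., Hayat, A., Shapiro, J., Weinstein, M. I.: Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. arXiv:2609.21078 (2026).
\bibitem[Chi89]{Chi89} Chirka, E. M.: Complex Analytic Sets. Kluwer (1989).
\bibitem[FKSW26]{FKSW26} Fefferman, C. L., Kwon, S.-Y., Shapiro, J., Weinstein, M. I.: Average lower bound on magnetic double-well tunneling with asymptotically large well separation. arXiv:2610.26637 (2026).
\bibitem[FSW22]{FSW22} Fefferman, C. L., Shapiro, J., Weinstein, M. I.: Lower bound on quantum tunneling for strong magnetic fields. SIAM J. Math. Anal. \textbf{54}, 1105--1130 (2022).
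\bibitem[FSW25a]{FSW25a} Fefferman, C. L., Shapiro, J., Weinstein, M. I.: Quantum tunneling and its absence in deep wells and strong magnetic fields. Proc. Natl. Acad. Sci. USA \textbf{122} (2025); arXiv:2412.21100.
\bibitem[FSW25b]{FSW25b} Fefferman, C. L., Shapiro, J., Weinstein, M. I.: Magnetic double-wells: absence of tunneling. arXiv:2509.02857 (2025).
\bibitem[FSW25c]{FSW25c} Fefferman, C. L., Shapiro, J., Weinstein, M. I.: Magnetic double-wells: lower bounds on tunneling. arXiv:2511.13470 (2025).
\bibitem[HK24]{HK24} Helffer, B., Kachmar, A.: Quantum tunneling in deep potential wells and strong magnetic field revisited. Pure Appl. Anal. \textbf{6} (2024); arXiv:2208.13030.
\bibitem[HS84]{HS84} Helffer, B., Sj\"ostrand, J.: Multiple wells in the semi-classical limit I. Comm. Partial Differential Equations \textbf{9}, 337--408 (1984).
\bibitem[HS87]{HS87} Helffer, B., Sj\"ostrand, J.: Effet tunnel pour l'\'equation de Schr\"odinger avec champ magn\'etique. Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{14}, 625--657 (1987).
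\bibitem[Hud74]{Hud74} Hudson, R. L.: When is the Wigner quasi-probability density non-negative? Rep. Math. Phys. \textbf{6}, 249--252 (1974).
\bibitem[KP04]{KP04} Korotyaev, E., Pushnitski, A.: A trace formula and high-energy spectral asymptotics for the perturbed Landau Hamiltonian. J. Funct. Anal. \textbf{217}, 221--248 (2004).
\bibitem[Mat95]{Mat95} Matsumoto, H.: Semiclassical asymptotics of eigenvalues for Schr\"odinger operators with magnetic fields. J. Funct. Anal. \textbf{129}, 168--190 (1995).
\bibitem[Mor24]{Mor24} Morin, L.: Tunneling effect between radial electric wells in a homogeneous magnetic field. Lett. Math. Phys. \textbf{114} (2024); arXiv:2309.15713.
\bibitem[Ram26]{Ram26} Ramos, J. P. G.: Eigenfunctions, free boundaries, and time-frequency localization. arXiv:2607.21590 (2026).
\bibitem[RW02]{RW02} Raikov, G. D., Warzel, S.: Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials. Rev. Math. Phys. \textbf{14}, 1051--1072 (2002).
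\bibitem[Sim84]{Sim84} Simon, B.: Semiclassical analysis of low lying eigenvalues, II. Tunneling. Ann. of Math. \textbf{120}, 89--118 (1984).
\bibitem[Zak64]{Zak64} Zak, J.: Magnetic translation group. Phys. Rev. \textbf{134}, A1602--A1606 (1964).
\end{thebibliography}

\end{document}
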